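\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\mc{\mathcal}
\def\mk{\mathfrak}
\def\CPb{\overline{\CC P}{}^2}
\newcommand{\de}{\operatorname{def}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\begin{document}

\title[Inhomogeneous structures on compact Lie groups]{Inhomogeneous quaternionic and hypercomplex structures on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact Lie group can carry a left invariant hypercomplex structure only if its rank is at least twice the number of roots in its stem. We study this condition without assuming invariance. We construct quaternionic structures on infinitely many compact Lie groups which violate it, the smallest being $Sp(2)\times SU(2)\times SU(2)$. We also show that every compact Lie group of dimension $4n$ with enough factors $SU(2)$, for instance $SU(2)^4$, has the integral cohomology ring and, away from the prime $2$, the homotopy type of a compact hypercomplex manifold. A spin bordism invariant shows that our method cannot recover the prime $2$.
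\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By Samelson \cite{Sam} and Wang \cite{Wang}, even dimension is the only condition for a compact Lie group to be a complex manifold. The quaternionic situation is different. Let ${\bf U}$ be a compact connected Lie group whose stem has $d$ elements. We call
$$\de({\bf U})=2d-\operatorname{rank}({\bf U})$$
the {\bf defect} of ${\bf U}$. It is divisible by $4$ exactly when $\dim{\bf U}$ is. Suppose this is the case. Spindel, Sevrin, Troost and Van Proeyen \cite{SSTV} and Joyce \cite{Joyce} constructed left invariant hypercomplex structures on ${\bf U}$ when $\de({\bf U})\le 0$. Dimitrov and Tsanov \cite{DT1} proved that there are none when $\de({\bf U})>0$. Coset spaces are treated in \cite{BGP,DT2}.

These results concern Lie algebras, and they leave two questions about the underlying manifolds.

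{\bf Problem A}: Can a compact Lie group of positive defect carry a hypercomplex structure?

{\bf Problem B}: Can it carry a quaternionic structure, that is, a torsion free $GL(n,\HH)Sp(1)$-structure?

Inhomogeneous hypercomplex structures on compact Lie groups were found by Boyer, Galicki and Mann \cite{BGM} and by Pedersen and Poon \cite{PP}. Further quaternionic structures were found by Cort\'es and Hasegawa \cite{CH}. To our knowledge, all the groups which have occurred so far satisfy $\de({\bf U})\le0$.

We answer Problem B affirmatively (Theorem \ref{main1}). Let ${\bf U}=SU(2)\times SU(2)\times{\bf G}$ have defect $4$, and suppose that ${\bf G}$ has no simple factor of type $Sp(k)$ with $k$ odd. Then ${\bf U}$ is a quaternionic manifold. One may take for ${\bf G}$ any of
$$Sp(2),\qquad G_2,\qquad E_6,\qquad SU(2k)\times SU(2l)\quad(k,l\ge2).$$

We do not settle Problem A. We prove that, for a large class of groups, a negative answer cannot come from the fundamental group, the integral cohomology ring, or the homotopy type away from $2$ (Theorem \ref{main2}). This class contains all the groups $SU(2)^a\times T^b$ of dimension $4n$. It also contains ${\bf G}\times SU(2)^s$ for any ${\bf G}$ and all large $s$ making the dimension divisible by $4$. The hypercomplex manifolds which we construct differ from these groups by a Whitehead product of order two. Theorem \ref{main3} shows that such a product appears for every choice of fibre in our construction.

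The geometric tool is the twisting construction of Joyce \cite{Joyce}, developed by Pedersen, Poon and Swann \cite{PPS}. We claim no novelty for it, and Section \ref{tw} gives a twistor proof of the version we need. As base we take $\CPb\#\CPb$ with a metric of Poon \cite{Poon}. This manifold is a quotient of $S^3\times S^3$ by a torus, a fact familiar from the theory of biquotients \cite{Totaro}. So twisting over it replaces two of the circles required by Joyce's structures by two factors $SU(2)$. The new point is to determine the resulting manifolds. They depend on one element of $\pi_5(SU(2))=\ZZ_2$, which we compute in Section \ref{top}. This element is nonzero. It vanishes in most simple groups, which explains why the two problems behave differently.

\subsection{Conventions and notations}

We identify $\im\HH$ with the Lie algebra of $Sp(1)=SU(2)$. A {\bf hypercomplex structure} is an action $a\mapsto I_a$ of the algebra $\HH$ on the tangent bundle, such that $I_a$ is integrable for every unit imaginary $a$.

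An {\bf almost quaternionic structure} on $M^{4n}$ is a rank three subbundle $\mc Q\subset \operatorname{End}TM$ which is locally the image of $\im\HH$ under an action of $\HH$. For $n\ge2$ it is {\bf quaternionic} if some torsion free connection preserves it.

The {\bf twistor space} $\pi:Z\to M$ is the bundle of elements $A\in\mc Q$ with $A^2=-1$. A metric connection on $\mc Q$ defines an almost complex structure on $Z$. At the point $A$ it acts as $A$ on horizontal vectors, and by $A'\mapsto AA'$ on vertical ones.

The following criterion is well known (see \cite{Sal}).

\begin{lemma}\label{crit}
Assume that the almost complex structure on $Z$ defined by some connection is integrable.

a) If $n\ge2$, then $\mc Q$ is quaternionic.

b) A section of $Z$ whose image is a complex submanifold is an integrable complex structure on $M$.
\end{lemma}

\begin{proof}
a) Extend the connection to a connection $\nabla$ on $TM$ preserving $\mc Q$, and let $T$ be its torsion. For any $1$-form $\alpha$ on $M$, the form $\alpha\circ(1-\sqrt{-1}A)\circ d\pi$ on $Z$ has type $(1,0)$. Hence its differential has no $(0,2)$ part. Pull it back by a local section $A$ of $Z$ with $\nabla A=0$ at a given point. At that point we obtain
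\begin{equation}\label{tor}
T(T^{0,1}_A,T^{0,1}_A)\subset T^{0,1}_A .
\end{equation}

Write $TM\otimes\CC=E\otimes H$ with $\dim H=2$, so that the spaces $T_A^{0,1}$ are the spaces $E\otimes u$, $u\in H\setminus\{0\}$. The torsion lies in
$$(S^2E^*\otimes E\otimes H)\oplus(\Lambda^2E^*\otimes E\otimes H)\oplus(\Lambda^2E^*\otimes E\otimes S^3H),$$
and \eqref{tor} says that its last component vanishes. Skew-symmetrization $T^*\otimes\mk{gl}(n,\HH)\to\Lambda^2T^*\otimes T$ is injective, by the uniqueness of the Obata connection. So its image is the sum of the first two summands. Adding a $\mk{gl}(n,\HH)$-valued form to $\nabla$ therefore removes the torsion.

b) The restriction of $\pi$ to the image is a diffeomorphism onto $M$. It carries the complex structure of the image to the given section.
\end{proof}

\subsection{The stem and the defect}\label{stem}

Let $\mk u$ be a compact Lie algebra. Its {\bf stem} $\Gamma$ is obtained by choosing a highest root, passing to the roots orthogonal to it, and repeating. By \cite[Section 2]{DT1},
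$$\mk u=\mk o\oplus\bigoplus_{\gamma\in\Gamma}\bigl(\mk{su}_\gamma(2)\oplus\mc V_\gamma\bigr).$$
Here $\mk o$ is abelian of dimension $\operatorname{rank}\mk u-d$. The subalgebras $\mk{su}_\gamma(2)$ commute with $\mk o$ and with each other, and each of them preserves every $\mc V_\delta$. Moreover $\mc V_\gamma$ is a sum of standard representations of $\mk{su}_\gamma(2)$.

Fix Lie algebra isomorphisms $\im\HH\to\mk{su}_\gamma(2)$, $a\mapsto a_\gamma$. We denote by $\iota:Sp(1)\to{\bf U}$ the homomorphism with $d\iota(a)=\sum_\gamma a_\gamma$.

\begin{prop}[{\cite[Section 4]{Joyce}, \cite[Section 3]{DT1}}]\label{joyce}
Let $\de(\mk u)=0$ and let $\{e_\gamma\}_{\gamma\in\Gamma}$ be a basis of $\mk o$. Identify $\RR e_\gamma\oplus\mk{su}_\gamma(2)$ with $\HH$ by $e_\gamma\mapsto1$, $a_\gamma\mapsto a$. For $a\in\im\HH$, let $I_a$ act on this space by left multiplication, and on $\mc V_\gamma$ as $ad\,a_\gamma$. This defines a left invariant hypercomplex structure.
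\end{prop}

The defect is additive on products, and a circle has defect $-1$. For the simple groups it has the following values (see \cite[Section 3]{DT1}):
\begin{gather*}
\begin{array}{c|c|c|c|c|c}
SU(2k+1)&SU(2k)&Sp(k)&Spin(2k+1)&Spin(4k)&Spin(4k+2)\\ \hline
0&1&k&k&2k&2k-1
\end{array}\\[2mm]
\begin{array}{c|c|c|c|c}
G_2&F_4&E_6&E_7&E_8\\ \hline
2&4&2&7&8
\end{array}
\end{gather*}

\section{Twisted products}\label{tw}

\subsection{Rotating fibres}

\begin{df}\label{fibre}
Let $\mk t$ be a real vector space. A {\bf rotating $\mk t$-fibre} is a compact manifold $Y$ with a left action of $Sp(1)$, together with a hypercomplex structure on $Y\times\mk t$. We require that the structure be invariant under translations of $\mk t$, and that

i) $g_*I_ag_*^{-1}=I_{gag^{-1}}$ for all $g\in Sp(1)$;

ii) there is a vector field $\mc E$ on $Y\times\mk t$ such that the fundamental field of every $a\in\im\HH$ is $\xi_a=I_a\mc E$.
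\end{df}

\begin{ex}\label{hopf}
Let $Y=S^{4k-1}$, and identify $Y\times\RR$ with $\HH^k\setminus\{0\}$ by $(y,t)\mapsto e^ty$. Let $I_a$ and $Sp(1)$ act by left multiplication. This is a rotating $\RR$-fibre, and $\mc E$ is the position vector.
\end{ex}

A product of rotating fibres, with the diagonal action, is again a rotating fibre.

\begin{prop}\label{groupfibre}
Let ${\bf G}$ be a compact connected Lie group with $\de({\bf G})=\ell\ge0$. With the action $g\cdot y=y\,\iota(g)^{-1}$, the manifold ${\bf G}$ is a rotating $\RR^\ell$-fibre.
\end{prop}

\begin{proof}
The Lie algebra of ${\bf G}\times\RR^\ell$ has defect $0$, so Proposition \ref{joyce} applies. Translations of $\RR^\ell$ are left translations, and so preserve the structure.

In the left trivialization, $g_*$ is $Ad\,\iota(g)$. On $\RR e_\gamma\oplus\mk{su}_\gamma(2)=\HH$, the operator $ad\,d\iota(a)$ is $I_a$ minus right multiplication by $a$. On $\mc V_\gamma$ it is $I_a+\sum_{\delta\ne\gamma}ad\,a_\delta$, and the last sum commutes with $\mk{su}_\gamma(2)$. In both cases $ad\,d\iota(a)-I_a$ commutes with every $I_b$. Hence $[ad\,d\iota(a),I_b]=I_{[a,b]}$, which gives i).

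The field $\xi_a$ is the left invariant field $-d\iota(a)$, which equals $I_a(-\sum_\gamma e_\gamma)$. This is ii).
\end{proof}

\subsection{The quaternionic structure}

We use the following standard fact twice.

\begin{lemma}\label{assoc}
Let $R$ be a principal bundle over a complex manifold, with a connection whose curvature has type $(1,1)$. Let the structure group act on a complex manifold $F$ by biholomorphisms. Then the associated bundle with fibre $F$ is a complex manifold, for the structure induced from the base on horizontal vectors and from $F$ on vertical ones.
\end{lemma}

\begin{proof}
The $(0,1)$ distribution is spanned by the vertical $(0,1)$ fields and the horizontal lifts of $(0,1)$ fields. Parallel transport is holomorphic on the fibres, so horizontal lifts preserve the vertical $(0,1)$ distribution. The vertical part of the bracket of two lifts is given by the $(0,2)$ part of the curvature, which vanishes.
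\end{proof}

Let $X$ be an oriented Riemannian four-manifold whose self-dual Weyl curvature vanishes. We regard $\Lambda^+$ as an almost quaternionic structure. Its twistor space $Z_X$, with the Levi-Civita connection, is a complex manifold \cite{AHS}. Anti-self-dual forms have type $(1,1)$ for every $A\in Z_X$.

Let $K=U(2)\times U(1)^{\ell-1}$, with Lie algebra $\im\HH\oplus\mk t$ and $\dim\mk t=\ell$. Let $P\to X$ be a principal $K$-bundle whose associated bundle with fibre $\im\HH$ is $\Lambda^+$. Thus every $p\in P$ gives a frame $f_p:\im\HH\to\Lambda^+$ which respects quaternion multiplication. We assume that $P$ has a connection $\omega$ which induces the Levi-Civita connection on $\Lambda^+$, and whose $\mk t$-component has anti-self-dual curvature.

\begin{prop}\label{twist}
Let $Y$ be a rotating $\mk t$-fibre. Then $M=P\times_{Sp(1)}Y$ has a quaternionic structure, and its bundle $\mc Q$ is the pullback of $\Lambda^+$.
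\end{prop}

\begin{proof}
Put $F=K\times_{Sp(1)}Y$, so that $M=P\times_KF$. The map $Y\times\mk t\to F$, $(y,t)\mapsto[\exp t,y]$, is a covering. Its deck transformations are composed of translations of $\mk t$ and the element $-1\in Sp(1)$, so they preserve every $I_a$. Hence $F$ is hypercomplex. The action of $K$ on it satisfies $g_*I_ag_*^{-1}=I_{Ad(g)a}$.

The connection splits the tangent space of $M$ at $[p,y]$ as $T_xX\oplus T_yF$. Let $f_p(a)\in\Lambda^+_x$ act tautologically on the first summand, and as $I_a$ on the second. This does not depend on the representative $(p,y)$. So it defines an almost quaternionic structure $\mc Q$, identified with the pullback of $\Lambda^+$. We give $\mc Q$ the pulled back connection.

Let $K_i\subset K$ be the stabilizer of $i\in\im\HH$. The map $p\mapsto f_p(i)$ gives identifications
$$Z_X=P/K_i,\qquad Z_M=P\times_{K_i}F.$$
The component of $\omega$ in $\RR i\oplus\mk t$ is a connection on $P\to Z_X$. We claim that its curvature has type $(1,1)$. The $\mk t$-component is the pullback of an anti-self-dual form. At the point $A\in Z_X$, the $i$-component is the sum of two terms. One is a multiple of the area form of the twistor fibre. The other is the $A$-component of the curvature of $\Lambda^+$. As the self-dual Weyl curvature vanishes, this is a multiple of the K\"ahler form of $A$ plus an anti-self-dual form. The claim follows. Since $K_i$ acts holomorphically on $(F,I_i)$, Lemma \ref{assoc} gives an integrable complex structure $\mc J$ on $Z_M$.

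It remains to identify $\mc J$ with the twistor structure of $\mc Q$. For $b\in\RR j\oplus\RR k$, let $b^P$ be the fundamental field on $P$. Then
$$T_{[p,y]}Z_M=T_xX\oplus T_yF\oplus\{b^P\mid b\in\RR j\oplus\RR k\}.$$
The first two summands form the horizontal space of $Z_M\to M$, and on them both structures act as $f_p(i)$.

The vector $b^P$ projects to the vertical vector $f_p(2bi)$ of $Z_X$. Since $f_p(i)f_p(2bi)=f_p(2(ib)i)$, we have $\mc Jb^P=(ib)^P$. The fibre of $Z_M\to M$ through $[p,y]$ consists of the points $[pg,g^{-1}y]$. So its tangent vectors are $b^P-\xi_b$, and the twistor structure sends $b^P-\xi_b$ to $(ib)^P-\xi_{ib}$. On the other hand, condition ii) gives
$$\mc J(b^P-\xi_b)=(ib)^P-I_iI_b\mc E=(ib)^P-\xi_{ib}.$$
The two structures coincide, and Lemma \ref{crit}, a) finishes the proof.
\end{proof}

\subsection{The hypercomplex structures}

\begin{coro}\label{swann}
Let $K=U(2)$. Then $P$ is hypercomplex. The pullback to $P$ of an anti-self-dual form on $X$ has type $(1,1)$ for all its complex structures.
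\end{coro}

\begin{proof}
Apply Proposition \ref{twist} to $Y=Sp(1)$ from Example \ref{hopf}. Then $M=P$, and $F$ is a quotient of $\HH\setminus\{0\}$ by real scalars. The formula $A_b[p,q]=f_p(qbq^{-1})$ defines a global frame $b\mapsto A_b$ of $\mc Q$.

Let $b$ be a unit imaginary quaternion. The image of $A_b$ in $Z_M=P\times_{K_i}F$ is the subbundle associated with $\{q\ne0\mid iq=qb\}$. This is a $K_i$-invariant complex curve in $(F,I_i)$. So the image is a complex submanifold, and $A_b$ is integrable by Lemma \ref{crit}, b).

At each point, the differential of $P\to X$ intertwines $A_b$ with an element of $Z_X$. This gives the last claim.
\end{proof}

\begin{coro}\label{torus}
Let $M_0$ be hypercomplex. Let $R\to M_0$ be a principal $T^m$-bundle with a connection whose curvature has type $(1,1)$ for every $I_a$. If ${\bf G}\times T^m$ has a left invariant hypercomplex structure, then $R\times{\bf G}$ is hypercomplex.
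\end{coro}

\begin{proof}
We have $R\times{\bf G}=R\times_{T^m}({\bf G}\times T^m)$, and $T^m$ acts on the fibre by left translations. Apply Lemma \ref{assoc} to each $I_a$.
\end{proof}

\section{A bundle over $S^3\times S^3$}\label{top}

From now on $X=\CPb\#\CPb$. It carries metrics whose self-dual Weyl curvature vanishes \cite{Poon,LeBrun}, and we fix one. Let $x_1,x_2$ be the standard basis of $H^2(X,\ZZ)$, so that $x_1^2=x_2^2=-1$ and $x_1x_2=0$. The intersection form is negative definite, so all harmonic $2$-forms are anti-self-dual. Hence every circle bundle over $X$ has a connection with anti-self-dual curvature.

\begin{df}\label{defN}
Let $W$ be the positive spinor bundle of the spin$^c$ structure with $c_1(W)=x_1+x_2$. Let $P_0$ be its unitary frame bundle, and let $S$ be the circle bundle with Chern class $x_1$. We denote
$$N=P_0\times_XS,\qquad B=N/SU(2).$$
\end{df}

Thus $N\to X$ is a principal $U(2)\times U(1)$-bundle. Both $P_0$ and $N$ satisfy the assumptions of Proposition \ref{twist}. The manifold $B$ is the principal $T^2$-bundle over $X$ with Chern classes $x_1+x_2$ and $x_1$.

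\begin{lemma}\label{B}
The manifold $B$ is diffeomorphic to $S^3\times S^3$. The principal $SU(2)$-bundle $N\to B$ is induced, by the collapsing map $B\to S^6$, from a bundle with clutching class $c\in\pi_5(SU(2))=\ZZ_2$.
\end{lemma}

\begin{proof}
The Chern classes of $B$ form a basis of $H^2(X,\ZZ)$. So the boundary map $\pi_2(X)\to\pi_1(T^2)$ is bijective, and $B$ is $2$-connected. Its Euler characteristic is $0$, whence $b_3(B)=2$. By Smale \cite{Smale}, a closed $2$-connected six-manifold is a connected sum of copies of $S^3\times S^3$. Therefore $B\cong S^3\times S^3$.

Since $\pi_2(SU(2))=0$, the bundle is trivial over $S^3\vee S^3$. This gives the second claim.
\end{proof}

\begin{prop}\label{arf}
The bundle $N\to B$ is not trivial. The pullback of $\Lambda^+$ to $B$ has no nowhere vanishing section.
\end{prop}

\begin{proof}
The Euler number of $W$ is
$$c_2(W)=\tfrac14\bigl(c_1(W)^2-2\chi(X)-3\sigma(X)\bigr)=\tfrac14(-2-8+6)=-1 .$$
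So a transversal section of $W$ has an odd number of zeros. Let $V$ be the pullback of $W$ to $B$. Its determinant has a tautological trivialization, and $N$ is its special unitary frame bundle. The pulled back section vanishes transversally along a surface $\Sigma$, which is a union of an odd number of fibres of $B\to X$.

The $SU(2)$-structure makes $V$ a spin bundle, and $B$ has a unique spin structure. The splitting $TB|_\Sigma=T\Sigma\oplus V|_\Sigma$ then gives $\Sigma$ a spin structure. Suppose that $N$ is trivial. A generic homotopy from our section to a nowhere vanishing one vanishes along a compact three-manifold in $B\times[0,1]$. Its normal bundle is $V$ and its boundary is $\Sigma$. So $\Sigma$ is zero in the spin bordism group $\Omega_2^{\rm Spin}=\ZZ_2$. We show that, on the contrary, each component of $\Sigma$ is nonzero.

Let $T_x\subset\Sigma$ be the fibre over $x$. We have $TB=\RR^2\oplus TX$, where $\RR^2$ is framed by the action of $T^2$. The spin structure of $B$ comes from this framing, the spin$^c$ structure of $X$, and the trivialization of $\det V$.

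Along $T_x$ the bundles $TX$ and $V$ also have constant frames, pulled back from the point $x$. The tautological trivialization of $\det V$ differs from a constant one by a map $T_x\to U(1)$. Let $w\in H^1(T_x,\ZZ_2)$ be the class of this map. Then the spin structure of $TX$ along $T_x$ differs from the constant one by $w$. The same holds for $V$, because $\pi_1(U(2))\to\pi_1(SO(4))$ is the degree of the determinant modulo $2$.

The identification of the normal bundle $TX$ with $V$ along $T_x$ is constant, being the derivative of the section at $x$. So the two contributions $w$ cancel, and $T_x$ carries the spin structure of its translation invariant framing. This is the nonzero element of $\Omega_2^{\rm Spin}$ (see \cite{KT}). As the number of components is odd, $N$ is not trivial.

Finally, suppose that $\Lambda^+$ has a nowhere vanishing section over $B$. Its orthogonal complement is trivial, because $H^2(B,\ZZ)=0$. So the frame bundle $N/\{\pm1\}$ of $\Lambda^+$ has a section. Since $B$ is simply connected, this section lifts to $N$, a contradiction.
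\end{proof}

Thus $c$ is the generator of $\pi_5(SU(2))$. It is the composite of the suspended Hopf maps $S^5\to S^4$ and $\eta:S^4\to S^3$.

\begin{prop}\label{half}
The ring $H^*(N,\ZZ)$ is isomorphic to $H^*(SU(2)^3,\ZZ)$. There is a map $SU(2)^3\to N$ of degree $2$ which induces isomorphisms on all homotopy groups tensored with $\ZZ[\frac12]$.
\end{prop}

\begin{proof}
The Euler class of $V$ lies in $H^4(B,\ZZ)=0$. By the Gysin sequence, $H^*(N,\ZZ)$ is a free $H^*(B,\ZZ)$-module on $1$ and a class $z$ of degree $3$. There is no torsion, so $z^2=0$.

Let $\varphi:B\to B$ be the map $(p,q)\mapsto(p^2,q)$. It preserves $S^3\vee S^3$ and induces a map of degree $2$ on $S^6$. So $\varphi^*N$ is induced from the class $2c=0$, and is trivial. The bundle map $SU(2)^3\cong\varphi^*N\to N$ has degree $2$. On $\pi_*(B)=\pi_*(S^3)\oplus\pi_*(S^3)$, the map $\varphi$ acts as $(2,1)$. The five lemma gives the last claim.
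\end{proof}

\section{The structures on compact Lie groups}

\subsection{Quaternionic structures}

We first determine when the class $c$ vanishes in a larger group.

\begin{lemma}\label{dies}
Let ${\bf G}$ be a compact connected Lie group with no simple factor of type $Sp(k)$, $k$ odd. (This includes $Sp(1)=SU(2)$.) Then $\iota_*c=0$ in $\pi_5({\bf G})$.
\end{lemma}

\begin{proof}
It suffices to show that $\iota\circ\eta=0$ in $\pi_4({\bf G})$, and we may assume that ${\bf G}$ is simple and simply connected. Then $\pi_4({\bf G})=0$ unless ${\bf G}=Sp(k)$, and $\pi_4(Sp(k))=\ZZ_2$ (see \cite{MT}).

The stem of $Sp(k)$ consists of its $k$ long positive roots. So $\iota$ is the diagonal of $Sp(1)^k\subset Sp(k)$, which is the pointwise product of $k$ conjugate homomorphisms. Hence $\iota\circ\eta$ is divisible by $k$, and it vanishes when $k$ is even.
\end{proof}

We can now give the answer to {\bf Problem B}.

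\begin{theorem}\label{main1}
Let ${\bf G}$ be a compact connected Lie group of defect $2$, with no simple factor of type $Sp(k)$, $k$ odd. Then the manifold
$${\bf U}=SU(2)\times SU(2)\times{\bf G}$$
carries a quaternionic structure, although $\de({\bf U})=4$. This structure has no compatible almost complex structure. In particular it is not left invariant for any Lie group structure on ${\bf U}$.
\end{theorem}

\begin{proof}
By Proposition \ref{groupfibre}, ${\bf G}$ is a rotating $\RR^2$-fibre. By Proposition \ref{twist}, the manifold $M=N\times_{Sp(1)}{\bf G}$ is quaternionic.

Left translations of ${\bf G}$ commute with the action of $Sp(1)$. They make $M$ a principal ${\bf G}$-bundle over $B$, namely the one obtained from $N$ by extending the structure group along $\iota$. By Lemma \ref{B} it is induced from the bundle over $S^6$ with clutching class $\iota_*c$. By Lemma \ref{dies} it is trivial. So $M\cong B\times{\bf G}\cong{\bf U}$.

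The restriction of $\mc Q$ to a section of $M\to B$ is the pullback of $\Lambda^+$ to $B$. By Proposition \ref{arf}, $\mc Q$ has no nowhere vanishing section. The bundle of a left invariant structure, on the other hand, is trivial.
\end{proof}

\subsection{Hypercomplex structures away from the prime 2}

\begin{theorem}\label{main2}
Let ${\bf G}$ be a compact connected Lie group and $m\ge1$. Assume that ${\bf U}=SU(2)^{3m}\times{\bf G}$ has dimension divisible by $4$ and that $\de({\bf U})\le4m$. Then $M=N^m\times{\bf G}$ is a compact hypercomplex manifold, and

a) the rings $H^*(M,\ZZ)$ and $H^*({\bf U},\ZZ)$ are isomorphic;

b) there is a map ${\bf U}\to M$ of degree $2^m$ which induces isomorphisms on $\pi_1$ and on all $\pi_j\otimes\ZZ[\frac12]$, $j\ge2$.
\end{theorem}

\begin{proof}
By Corollary \ref{swann}, $P_0$ is hypercomplex. The circle bundle $N\to P_0$ is the pullback of $S$. So it has a connection whose curvature has type $(1,1)$ for all the complex structures of $P_0$. The same then holds for the $T^m$-bundle $N^m\to P_0^m$.

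We have
$$\de({\bf G}\times T^m)=\de({\bf G})-m=\de({\bf U})-4m ,$$
which is nonpositive and divisible by $4$. So ${\bf G}\times T^m$ has a left invariant hypercomplex structure \cite{Joyce,DT1}. By Corollary \ref{torus}, $M$ is hypercomplex. Claims a) and b) follow from Proposition \ref{half} and the K\"unneth formula.
\end{proof}

\begin{coro}\label{stable}
A group ${\bf U}$ of dimension divisible by $4$ has the integral cohomology ring of a compact hypercomplex manifold, and its homotopy type away from $2$, in each of the following cases:

a) ${\bf U}=SU(2)^a\times T^b$;

b) ${\bf U}=SU(2)^s\times{\bf G}$, where ${\bf G}$ is any compact connected Lie group and $s\ge3\de({\bf G})+8$.
\end{coro}

\begin{proof}
If $\de({\bf U})\le0$, then ${\bf U}$ itself is hypercomplex. Otherwise put $m=\de({\bf U})/4$. By Theorem \ref{main2}, it suffices that ${\bf U}$ have at least $3m$ factors $SU(2)$. In case a) we have $4m=a-b\le a$. In case b) we have $12m=3s+3\de({\bf G})\le4s$.
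\end{proof}

\subsection{The obstruction at the prime 2}

One may hope to turn $N^m\times{\bf G}$ into a Lie group by choosing a different fibre, or by twisting with nonabelian instantons. Every hypercomplex manifold obtained from $X$ in this way is a bundle over $X$ on which $\Lambda^+$ becomes trivial. The next theorem excludes all of them.

\begin{theorem}\label{main3}
Let $M\to X$ be a fibre bundle whose structure group is a Lie group. Assume that the pullback of $\Lambda^+$ to $M$ is trivial. Then the Whitehead product $\pi_3(M)\times\pi_3(M)\to\pi_5(M)$ is nonzero. In particular $M$ is not homotopy equivalent to a Lie group.
\end{theorem}

\begin{proof}
The boundary map from $\pi_3(X)$ to $\pi_2$ of the fibre factors through $\pi_2$ of the structure group, which is zero. So $\pi_3(M)\to\pi_3(X)$ is onto. Also $\pi_3(X)=\pi_3(B)=\ZZ^2$. Choose $u,v\in\pi_3(M)$ which map to a basis.

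Suppose that $[u,v]=0$. Then $u\vee v$ extends to a map $S^3\times S^3\to M$. As $S^3\times S^3$ is $2$-connected, the composite with $M\to X$ lifts to a map $h:S^3\times S^3\to B$. This map is an isomorphism on $\pi_3$, hence on $H^3$, hence on the whole cohomology ring. So $h$ is a homotopy equivalence. The bundle $h^*\Lambda^+$ is pulled back from $M$, so it is trivial. This contradicts Proposition \ref{arf}.

The last claim holds because Whitehead products vanish in an $H$-space.
\end{proof}

In particular $N$, and with it each manifold of Theorem \ref{main2}, has a nonzero Whitehead product. The quaternionic manifolds of Theorem \ref{main1} avoid the obstruction because $\Lambda^+$ need not become trivial on them.

\subsection{Examples}

\begin{ex}
Theorem \ref{main1} applies to the simply connected groups
\begin{gather*}
Sp(2)\times SU(2)^2,\qquad G_2\times SU(2)^2,\qquad E_6\times SU(2)^2,\\
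SU(2k)\times SU(2l)\times SU(2)^2\quad(k,l\ge2),
\end{gather*}
and to their products with any number of factors $SU(2j+1)$. The first three have dimensions $16$, $20$ and $84$. By \cite{DT1}, none of these groups has a left invariant hypercomplex structure.
\end{ex}

\begin{ex}
Let ${\bf G}_0$ be simple of defect $\ell\ge2$, and not of type $Sp(k)$ with $k$ odd. Then ${\bf G}_0\times SU(2)^2\times T^{\ell-2}$ is quaternionic, while a left invariant hypercomplex structure needs the torus $T^{\ell+2}$. For instance $E_8\times SU(2)^2\times T^6$ is quaternionic.
\end{ex}

\begin{ex}
The same argument gives quaternionic structures on products of spheres. Let $k,l\ge2$. By Example \ref{hopf} and Proposition \ref{twist}, the fibre product over $B$ of the sphere bundles of $V^{\oplus k}$ and $V^{\oplus l}$ is quaternionic. These bundles are trivial, by Lemma \ref{B} and because $\pi_5(SO(4k))=\pi_5(SO(4l))=0$. So
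$$S^3\times S^3\times S^{4k-1}\times S^{4l-1}$$
is a quaternionic manifold.

Now replace $X$ by $\CPb$ with the Fubini--Study metric. Take for $P$ the unitary frame bundle of the positive spinor bundle whose determinant generates $H^2$. Then $P/SU(2)=S^5$. Since $\pi_4(SO(4k))=0$, the Calabi--Eckmann manifold $S^5\times S^{4k-1}$ is quaternionic for every $k\ge2$.
\end{ex}

\begin{remark}
The smallest compact Lie group of dimension $4n$ and positive defect is $SU(2)^4$. It has the integral cohomology ring of the hypercomplex manifold $N\times S^3$, and maps onto it with degree $2$. We do not know whether $SU(2)^4$ itself is hypercomplex, or even quaternionic. We also do not know this for any simple group of positive defect.
\end{remark}

\end{document}
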